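\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\li}[1]{\overline{#1}}
\newenvironment{proofof}[1]{\bigskip\noindent{\itshape #1. }}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large A De Bruijn--Erd\H os theorem\\ for Gallai graphs and weakly modular graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\vspace{-0.3cm}
{\small Chen and Chv\'atal conjectured that a metric space on $n\ge2$
points has at least $n$ lines unless one of its lines contains every
point. We prove the conjecture, for every $n$, in all graphs that
satisfy the triangle condition of metric graph theory. These include
Gallai graphs, which solves a problem of Chv\'atal, as well as Meyniel
graphs, weakly modular graphs, and basis graphs of matroids.}

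\section{Introduction}\label{sec.intro}

A classical fact of plane geometry \cite{E43,DE48} is that
\begin{itemize}
\item[(i)] {\em $n$ points that do not all lie on one line span at
least $n$ lines.}
\end{itemize}
This statement makes sense in any metric space. For distinct points
$a$ and $b$, write
\[
I(a,b)=\{p: d(a,p)+d(p,b)=d(a,b)\},\qquad O(a,b)=\{p: b\in I(a,p)\},
\]
and define the {\em line\/} $\li{ab}$ by
\[
\li{ab}=O(b,a)\cup I(a,b)\cup O(a,b).
\]
(We also put $I(a,a)=\{a\}$.) A line is {\em universal\/} if it
contains all the points. Chen and Chv\'atal \cite{CC08} asked whether
(i) survives in this generality:
\begin{itemize}
\item[(ii)] {\em Does every metric space on $n\ge 2$ points with no
universal line have at least $n$ lines?}
\end{itemize}
Huang \cite{H} proved that it has $\Omega(n^{2/3})$ lines.

\medskip

Much of the work on (ii) concerns connected graphs with their
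shortest-path metric. The answer is known to be `yes' for
\begin{itemize}
\item chordal graphs \cite{BBC}, distance-hereditary graphs \cite{AK},
and a class containing both \cite{AMRZ};
\item more generally, graphs with no induced house and no induced
cycle of length at least five \cite{ABMZ};
\item bisplit graphs \cite{BKR} and locally connected graphs
\cite{MPZ};
\item graphs of diameter two \cite{C14} and of diameter three
\cite{MV}.
\end{itemize}
It is also `yes' for bipartite graphs, where every edge defines a
universal line. A classical common generalization of chordal graphs
and bipartite graphs is the class of {\em Gallai graphs}, in which
every odd cycle of length at least five has two noncrossing chords.
Chv\'atal \cite[Problem~7]{C18} asked for a proof that the answer is
`yes' for these graphs.

\medskip

We give such a proof, and it uses a single metric property of Gallai
graphs. A connected graph satisfies the {\em triangle condition\/}
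\cite{BC} if
\begin{itemize}
\item[(iii)] {\em whenever $x,y$ are adjacent and $d(z,x)=d(z,y)$, some
common neighbour $w$ of $x$ and $y$ has $d(z,w)=d(z,x)-1$.}
\end{itemize}

\begin{theorem}\label{main}
If a connected graph on $n\ge 2$ vertices satisfies the triangle
condition and has no universal line, then it has at least $n$ lines.
\end{theorem}

Section~\ref{sec.conc} shows that Theorem~\ref{main} applies to Gallai
graphs, to Meyniel graphs, to weakly modular graphs, and to all the
classes in the first two items above. It does not answer (ii) for all
graphs.

\medskip

The plan of the proof comes from the treatment of chordal graphs by
Beaudou, Bondy, Chen, Chiniforooshan, Chudnovsky, Chv\'atal, Fraiman,
and Zwols \cite{BBC}. They count the lines $\li{sv}$ through one
simplicial vertex $s$, and they show that a coincidence
$\li{sx}=\li{sy}$ forces a cut vertex. Our graphs need not have a
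simplicial vertex, and coincidences do occur in them. We show instead
that each coincidence can be paid for by a new line. The counterpart of
their cut vertex is a sealed part of the graph that contains a line of
its own (Lemma~\ref{lem.seal}). Our handling of coincidences among the
neighbours of $s$ is close to that of Matamala, Pe\~na, and Zamora
\cite{MPZ}, and the configuration in Lemma~\ref{lem.cut}(b) is the
$\gamma$-relation of Aboulker, Chen, Huzhang, Kapadia, and Supko
\cite{ACH}.

\section{The proof}\label{sec.proof}

Throughout this section, $G$ is a finite connected graph with at least
two vertices that satisfies (iii) and has no universal line. A {\em
geodesic\/} is a shortest path. The line $\li{ab}$ is the union of all
geodesics that contain both $a$ and $b$. Hence
\begin{equation}\label{eq.mono}
\mbox{if $b\ne a$ and $b$ lies on every geodesic from $a$ to $c$, then
$\li{ac}\subseteq\li{ab}$.}
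\end{equation}
When $a$ and $b$ are adjacent, the vertices outside $\li{ab}$ are those
equidistant from $a$ and $b$. There is at least one such vertex, and so
(iii) shows that every edge of $G$ lies in a triangle.

\begin{lemma}\label{lem.cut}
Let $d(a,b)\ge 2$.
\begin{itemize}
\item[(a)] If a path contained in $\li{ab}$ has one end in $O(a,b)$ and
the other outside $O(a,b)$, then it passes through $b$.
\item[(b)] Let $\{a',b'\}\ne\{a,b\}$ be a pair with
$\li{a'b'}=\li{ab}$. If $a',b'\in I(a,b)$ and $a,b\in I(a',b')$, then
the two pairs are disjoint, $d(a,b)=d(a',b')$, and
$\li{ab}=I(a,b)=I(a',b')$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $u\in O(a,b)-\{b\}$ and $v\in\li{ab}-O(a,b)$. If $v\in I(a,b)$,
then $d(a,u)\ge d(a,v)+2$. If $v\in O(b,a)$, then the function
$d(a,\cdot)-d(b,\cdot)$ takes values at $u$ and $v$ that differ by
$2d(a,b)\ge4$. In neither case can $u$ and $v$ be adjacent.

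(b) If $a=a'$, then $b'\in I(a,b)$ and $b\in I(a,b')$ give $b=b'$; so
the pairs are disjoint. The sum $d(a,a')+d(a',b)+d(b,b')+d(b',a)$ equals
both $2d(a,b)$ and $2d(a',b')$. Suppose that $p\in O(a,b)-\{b\}$. Some
geodesic contains $a',b',p$, and it is contained in $\li{ab}$. By (a),
vertex $b$ separates $p$ from both $a'$ and $b'$ on this geodesic, which
contradicts $b\in I(a',b')$. The rest follows by symmetry.
\end{proof}

\begin{lemma}\label{lem.seal}
Let $1\le i<d(a,y)$, and suppose that $\li{ax}=\li{ay}$ for every
$x\in I(a,y)$ with $d(a,x)=i$. Then there is a line $K$ such that $y$
has a neighbour in $K$, every $p\in K$ satisfies $i<d(a,p)<d(a,y)$, and
all the vertices of $K$ and all their neighbours belong to $I(a,y)$.
\end{lemma}
\begin{proof}
In this proof, the level of a vertex is its distance from $a$. Let $X$
be the set of vertices of $I(a,y)$ on level $i$, and let $D$ be the set
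of those on higher levels.

Consider $p\in X\cup D$ with $p\ne y$, and a neighbour $q$ of $p$ one
level higher. Some $x\in X$ belongs to $I(a,p)$, and so
$q\in\li{ax}=\li{ay}$. Since
$d(q,y)\le d(q,x)+d(x,y)<d(q,a)+d(a,y)$ and $d(a,q)\le d(a,y)$, it
follows that $q\in D$. Next, consider $p\in D$. Its neighbours one level
lower belong to $X\cup D$. If $q$ is a neighbour of $p$ on the same
level, then (iii) provides a common neighbour of $p$ and $q$ one level
lower, and so $q\in D$ by what we have just proved. We conclude that all
neighbours of vertices in $D-\{y\}$ belong to $X\cup D$, and that $y$
has no neighbour on its own level.

Let $b$ be a neighbour of $y$ in $I(a,y)$, and let $b'$ be a common
neighbour of $b$ and $y$. Then $b$ and $b'$ are both on level
$j=d(a,y)-1$, and both belong to $I(a,y)$. For each $x\in X$, they belong
to $\li{ax}$, and so each of $d(x,b)$ and $d(x,b')$ is $j-i$ or $j+i$.
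As $b$ and $b'$ are adjacent, $d(x,b)=d(x,b')$. In particular,
$b,b'\in D-\{y\}$. Every path that reaches $b$ or $b'$ from outside
$D-\{y\}$ meets $X\cup\{y\}$, whose vertices are all equidistant from
$b$ and $b'$. Therefore the line $K=\li{bb'}$ is contained in $D-\{y\}$.
\end{proof}

From now on, $s$ is a fixed vertex of maximum degree, and the {\em
level\/} of $v$ is $h(v)=d(s,v)$. Let $u,v$ be vertices other than $s$.
We say that $u$ is {\em below\/} $v$, and $v$ is {\em above\/} $u$, if
$u\in I(s,v)$; this allows $u=v$. We say that $u$ and $v$ are {\em
comparable\/} if one is below the other, and {\em opposite\/} if
$s\in I(u,v)$. Thus $v\in\li{su}$ if and only if $u$ and $v$ are
comparable or opposite. Of three pairwise opposite vertices, none is on
the line defined by the other two.

The lines $\li{sv}$ are called {\em central}, and $u,v$ are called {\em
mates\/} if $\li{su}=\li{sv}$. Since $u\in\li{sv}$ is equivalent to
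$v\in\li{su}$, a central line that contains a vertex contains all its
mates.

A {\em cap\/} of a vertex $y$ is a line $K\subseteq I(s,y)$ that has no
vertex on level $0$ or $1$ and such that, among the vertices with a
neighbour in $K$, vertex $y$ is the only one on the highest level. No
line is a cap of two vertices. A vertex is {\em capped\/} if it has a
cap; in particular, no neighbour of $s$ is capped.
Lemma~\ref{lem.seal} with $a=s$ shows that
\begin{itemize}
\item[$(\ast)$] if $1\le i<h(y)$ and all the vertices below $y$ on level
$i$ are mates of $y$, then $y$ is capped.
\end{itemize}
This applies whenever a mate $x\ne y$ of $y$ lies on every geodesic from
$s$ to $y$. By Lemma~\ref{lem.cut}(a), it therefore applies whenever $y$
has a mate $x\ne y$ below it with $h(x)\ge2$. The next three lemmas deal
with the remaining kinds of mates.

\begin{lemma}\label{lem.opp}
Let $x$ and $y$ be opposite mates with $h(x)\ge2$. Then
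\begin{itemize}
\item[(a)] no vertex is comparable with both $x$ and $y$;
\item[(b)] the line $\li{xy}$ is not central.
\end{itemize}
\end{lemma}
\begin{proof}
Write $L=\li{sx}=\li{sy}$.

(a) Since $x$ and $y$ are opposite, a vertex comparable with both must
be above both. A geodesic from $s$ through $y$ to such a vertex is
contained in $L$, and so it passes through $x$ by
Lemma~\ref{lem.cut}(a). But then $x$ and $y$ are comparable.

(b) We first find a geodesic from $x$ to $y$ that avoids $s$. Let $w$ be
a vertex outside $L$ nearest to $x$, and let $p$ be a neighbour of $w$
closer to $x$. Then $p\in L$. We have $p\notin O(x,s)$, for otherwise
$w\in O(x,s)$. So $p$ is comparable with $x$, and by (a) it is opposite
to $y$. As $w\notin\li{sy}$,
\[
h(p)+h(y)-1=d(p,y)-1\le d(w,y)\le h(w)+h(y)-1,
\]
which gives $h(w)\ge h(p)$ and $d(w,y)\le d(p,y)$.

Suppose that $p$ is above $x$ and $p\ne x$. Then $h(w)=h(p)$, since $w$
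is not above $x$. By (iii), vertices $p$ and $w$ have a common neighbour
$r$ one level lower. This $r$ is opposite to $y$, and so it belongs to
$L$; by Lemma~\ref{lem.cut}(a), it is above $x$. Now
$d(x,r)=d(x,p)-1=d(x,w)-2$, which is absurd. Hence $p$ is below $x$.

If $d(w,y)<d(p,y)$, put $w'=w$. Otherwise $d(w,y)=d(p,y)$ and
$h(w)=h(p)+1$; in this case, use (iii) to choose a common neighbour $w'$
of $p$ and $w$ that is closer to $y$. Either way, $w'$ is a neighbour of
$p$ with $h(w')\ge h(p)$ and $d(w',y)=d(p,y)-1<h(w')+h(y)$. Geodesics
from $x$ to $p$ and from $w'$ to $y$ therefore avoid $s$. Together with
the edge $pw'$, they form the geodesic we wanted.

Now suppose that $\li{xy}=\li{sv}$. Then $v$ is comparable with or
opposite to each of $x$ and $y$. It is not opposite to both, because
$v\in\li{xy}$. By (a), we can write $\{x,y\}=\{z,z'\}$ so that $v$ is
comparable with $z$ and opposite to $z'$. If $h(v)\ge2$, then
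Lemma~\ref{lem.cut}(a), applied to $O(v,s)$, forces every geodesic from
$x$ to $y$ through $s$, a contradiction. If $h(v)=1$, let $c$ be a
common neighbour of $s$ and $v$; note that $c\notin\li{sv}$ and
$d(c,z)\le h(z)$. If $d(c,z)<h(z)$, then $c\in I(s,z)\subseteq I(x,y)$.
If $d(c,z)=h(z)$, then $\li{sc}$ misses $z$, and so it misses its mate
$z'$; thus $d(c,z')=h(z')$ and again $c\in I(x,y)$. Both cases
contradict $\li{xy}=\li{sv}$.
\end{proof}

\begin{lemma}\label{lem.low}
Let $x$ be a neighbour of $s$, and let $y\ne x$ be a mate of $x$ above
$x$. Then
\begin{itemize}
\item[(a)] $h(y)\ge3$, and no vertex on level $2$ is adjacent both to
$x$ and to a neighbour of $x$ on level $1$;
\item[(b)] $\li{sv}\subseteq\li{sx}$ for every $v$ above $x$;
\item[(c)] if $y$ is not capped, then some neighbour $q$ of $s$ is below
$y$, is not a mate of $y$, and is such that $\li{xq}$ contains a
neighbour of $x$ on level $2$.
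\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $b$ be any neighbour of $x$ on level $2$; there is at least one.
It belongs to $\li{sx}=\li{sy}$ and it is not opposite to $y$, so it is
below $y$. The neighbours of $b$ on level $1$ are below $y$ as well.
Hence they belong to $\li{sx}$ and are not adjacent to $x$. It follows
that a common neighbour of $x$ and $b$ is on level $2$. So two vertices
on level $2$ are below $y$, and $h(y)\ge3$.

(b) A vertex $z\in\li{sv}-\li{sx}$ must be below $v$ and equidistant
from $s$ and $x$. By (iii), some common neighbour $c$ of $s$ and $x$ is
below $z$, and so below $v$. By (iii) again, $x$ and $c$ have a common
neighbour closer to $v$. This neighbour is on level $2$, contrary to
(a).

(c) By $(\ast)$, some neighbour $q$ of $s$ is below $y$ and is not a
mate of $y$. Every such $q$ belongs to $\li{sx}$, and so $d(x,q)=2$. Let
$b$ be as in (a). If $d(b,q)\ne2$, then $b\in\li{xq}$. If $d(b,q)=2$,
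then (iii) provides a common neighbour $c$ of $s$, $q$, and $b$. This
$c$ is below $y$, and it is not a mate of $y$ since
$q\in\li{sy}-\li{sc}$. So $c$ can take the place of $q$.
\end{proof}

\begin{lemma}\label{lem.twin}
If two neighbours $x,y$ of $s$ are mates and are adjacent to all the
other neighbours of $s$, then $x$ and $y$ have the same neighbours.
\end{lemma}
\begin{proof}
Being mates, $x$ and $y$ are nonadjacent. As $s$ has maximum degree, $x$
has at most one neighbour $b$ on level $2$. If $b$ exists, then a common
neighbour of $x$ and $b$ is on level $1$, and so $d(b,y)\le2$. Since
$b\in\li{sx}=\li{sy}$, we have $d(b,y)\ne2$. Hence $b$ is adjacent to
$y$. The same holds with $x$ and $y$ exchanged.
\end{proof}

Partition the uncapped vertices other than $s$ into {\em classes\/} of
mates. Call a class a {\em twin class\/} if it consists of two vertices
$x,y$ as in Lemma~\ref{lem.twin}. Every other class $C$ will {\em
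select\/} $|C|-1$ pairs of opposite uncapped vertices, by the following
rules.
\begin{enumerate}
\item Suppose that $C$ has a vertex on level at least $2$, and fix such
a vertex $y$. For every $x\in C$ opposite to $y$, select $\{x,y\}$. By
the remarks following $(\ast)$, the remaining members of $C-\{y\}$ are
neighbours of $s$ below $y$. If there are any, apply
Lemma~\ref{lem.low}(c) to one of them to obtain $q$, and select
$\{x,q\}$ for each of these members $x$.
\item Suppose that $C$ consists of at least three neighbours of $s$. Fix
$y\in C$ and select $\{x,y\}$ for every $x\in C-\{y\}$.
\item Suppose that $C$ consists of two neighbours $x,y$ of $s$ and is
not a twin class. Some neighbour $q\notin C$ of $s$ is nonadjacent to
one of $x,y$, and hence to both. Select whichever of $\{x,q\}$ and
$\{y,q\}$ has not been selected before, or either one if both are
available.
\end{enumerate}
Rule 3 is applied last, to one class at a time. It can always be
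applied, because the class of $q$ selects at most one of the two pairs.
No pair is selected twice. Indeed, suppose that rule 1 selects $\{x,q\}$
both for the class of $x$ and for the class of $q$. Then each of $x$ and
$q$ has a mate above both, and Lemma~\ref{lem.low}(b) gives
$\li{sx}\subseteq\li{sq}\subseteq\li{sx}$, contrary to the choice of
$q$.

A selected pair is {\em short\/} if it consists of two neighbours of
$s$, and {\em long\/} otherwise. A long pair consists of two mates at
distance at least $3$.

\begin{lemma}\label{lem.pairs}
No selected pair defines a central line. If two selected pairs define
the same line, then they are long and disjoint, and this line equals
$I(x,u)$ for each of the two pairs $\{x,u\}$.
\end{lemma}
\begin{proof}
For long pairs, the first assertion is Lemma~\ref{lem.opp}(b). Consider
a short pair $\{x,u\}$ selected by the class of $x$. Under rules 2 and
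3, vertex $x$ has a mate opposite to both $x$ and $u$. Under rule 1, it
has a mate $y$ with $d(y,x)=d(y,u)\ge2$, by Lemma~\ref{lem.low}(a). So
$\li{xu}$ misses a mate of $x$ and is not central.

Now let $\{x,u\}$ and $\{x',u'\}$ be distinct selected pairs that define
the same line $M$. We claim that $x',u'\in I(x,u)$. If not, then we may
assume that $x'\in O(u,x)-\{x\}$. Geodesics from $s$ to $x'$ are
contained in $M$, and so Lemma~\ref{lem.cut}(a) shows that
\begin{equation}\label{eq.gate}
\mbox{$x$ lies on every geodesic from $s$ to $x'$, and $x',u'$ are
mates;}
\end{equation}
the second statement holds because $h(x')\ge2$. A geodesic from $u'$
through $s$ to $x'$ meets $x$ only once, and so $u'\notin O(u,x)$. Hence
$x$ lies on every geodesic from $u'$ to $x'$. There are two cases.

If $u'\in I(x,u)-\{u\}$, then $u\in O(x',u')-\{u'\}$. The argument that
gave (\ref{eq.gate}) shows that $u'$ lies on every geodesic from $s$ to
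$u$, and that $u,x$ are mates. By (\ref{eq.mono}),
\[
\li{sx'}\subseteq\li{sx}=\li{su}\subseteq\li{su'}=\li{sx'}.
\]
So $x$ is a mate of $x'$, and $x'$ is capped by $(\ast)$, a
contradiction.

If $u'\in O(x,u)$, then $u$ lies on every geodesic from $x$ to $u'$, by
Lemma~\ref{lem.cut}(a). By (\ref{eq.mono}),
\[
M=\li{u'x'}\subseteq\li{u'x}\subseteq\li{ux}=M.
\]
Apply Lemma~\ref{lem.seal} with $a=u'$, $y=x'$, and $i=d(u',x)$. The
resulting line $K$ avoids $x$, and all its vertices and their neighbours
belong to $I(x,x')\subseteq I(s,x')$. Thus $K$ is a cap of $x'$, again a
contradiction. This proves the claim.

By symmetry, $x,u\in I(x',u')$. In view of Lemma~\ref{lem.cut}(b), it
only remains to exclude the case where both pairs are short. In this
case, $x'$ and $u'$ are adjacent to $x$, and $M=I(x',u')$. We may assume
that $\{x,u\}$ was selected by the class of $x$. If $x$ has a mate
$x^*\notin\{x,u\}$ on level $1$, then $x^*$ is adjacent to $x'$ and
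$u'$, and it is opposite to $x$ and $u$; so $x^*$ belongs to
$\li{x'u'}$ but not to $\li{xu}$. If $x$ has no such mate, then
$\{x,u\}$ was selected by rule 1, with Lemma~\ref{lem.low}(c) applied to
$x$. So $M$ contains a neighbour of $x$ on level $2$. This neighbour is
adjacent to $x'$, contrary to Lemma~\ref{lem.low}(a).
\end{proof}

A {\em bundle\/} is a maximal set of two or more selected pairs that
define the same line. A {\em side\/} is a pair $\{a,b\}$ such that
$d(a,b)\ge2$ and $a,b$ belong to different members of one bundle.

\begin{lemma}\label{lem.sides}
The line defined by a side does not contain $s$ and is not a cap.
Distinct sides define distinct lines.
\end{lemma}
\begin{proof}
Let $\{a,a^*\}$ and $\{b,b^*\}$ be distinct members of a bundle. By
Lemma~\ref{lem.pairs}, their common line is $I(a,a^*)=I(b,b^*)$. Suppose
that $b$ is comparable with $a$. Then $b\in\li{sa^*}$, and so $b$ is
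opposite to $a^*$ by Lemma~\ref{lem.opp}(a). Now
$d(b,a^*)\le d(a,a^*)$ gives $h(b)\le h(a)$. By symmetry, $h(a)\le h(b)$,
and so $a=b$, a contradiction. Thus $b$ is not comparable with $a$, nor,
similarly, with $a^*$. It is not opposite to both, since
$b\in I(a,a^*)$. As $\li{sa}=\li{sa^*}$, it follows that
$b\notin\li{sa}$, that is, $s\notin\li{ab}$.

Next, $a^*\in O(a,b)$ and $b^*\in O(b,a)$. So $\li{ab}$ contains both
$a$ and $a^*$, and by Lemma~\ref{lem.opp}(a) it is not a cap.

Finally, let $\{a,b\}$ and $\{a',b'\}$ be sides with
$\li{ab}=\li{a'b'}$. Suppose that $a'\in O(a,b)-\{b\}$. Some geodesic
contains $a',b',b^*$, and it is contained in $\li{ab}$. By
Lemma~\ref{lem.cut}(a), its part between $a'$ and $b^*$ passes through
$b$. Then $a'\in\li{bb^*}-I(b,b^*)$, which is impossible. By symmetry,
we conclude that $a',b'\in I(a,b)$ and $a,b\in I(a',b')$. Since
$a^*\in\li{ab}-I(a,b)$, Lemma~\ref{lem.cut}(b) gives
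$\{a,b\}=\{a',b'\}$.
\end{proof}

\begin{proofof}{Proof of Theorem~\ref{main}}
Let $k$ be the number of capped vertices, $c$ the number of classes, $t$
the number of twin classes, and $p$ the number of selected pairs. Then
\[
n-1=k+c+p+t.
\]
Write each long pair as $\{x,y\}$, where $y$ is the vertex fixed in rule
1; then $x$ belongs to no other long pair. Consider a bundle
$\{x_1,y_1\},\ldots,\{x_g,y_g\}$ written in this way. For each $j\ge2$,
we have $d(x_j,x_1)+d(x_j,y_1)=d(x_1,y_1)\ge3$, and so one of
$\{x_j,x_1\}$ and $\{x_j,y_1\}$ is a side. {\em Mark\/} one such side
for each $j\ge 2$. Different bundles mark different sides, because $x_j$
belongs to only one long pair. By Lemmas~\ref{lem.pairs}
and~\ref{lem.sides}, the selected pairs and the marked sides together
define $p$ distinct lines, and none of these is central or a cap. Adding
the $c$ central lines of the classes and one cap of each capped vertex,
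we obtain a list of $n-1-t$ distinct lines. We need $t+1$ more.

\medskip

Suppose first that $t=0$. If there is no bundle, take adjacent
neighbours $u,v$ of $s$. The line $\li{uv}$ misses $s$ and is not a cap,
so it is not on the list. If there is a bundle, let $\{x_2,b\}$ be its
marked side for $j=2$, and write $\{x_1,y_1\}=\{b,b^*\}$. Since
$d(y_2,b^*)=d(x_2,y_2)-d(x_2,b^*)=d(x_2,b)$, the pair $\{y_2,b^*\}$ is a
side. It is not marked, as it contains no $x_j$ with $j\ge2$ from any
bundle. By Lemma~\ref{lem.sides}, its line is not on the list.

\medskip

Now suppose that $t\ge1$. For each twin class $\{x,y\}$, choose
$z\notin\li{xy}$; note that $h(z)\ge2$. Each of the lines $\li{xz}$ and
$\li{yz}$ contains precisely one of $x$ and $y$, and so it is neither
central nor a cap. By Lemma~\ref{lem.twin}, a line defined by two
vertices outside $\{x,y\}$ contains both $x$ and $y$ or neither. Hence
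the $2t$ lines obtained in this way are distinct. The only vertex
opposite to $x$ is $y$, and vice versa; so neither $x$ nor $y$ belongs
to a selected pair or to a side. Therefore none of these $2t$ lines is
on the list, and $2t\ge t+1$.
\end{proofof}

\section{Related theorems}\label{sec.conc}

A {\em Meyniel graph\/} \cite{M} is a graph in which every odd cycle of
length at least five has at least two chords. Gallai graphs are Meyniel
graphs, and so are the graphs with no induced house and no induced cycle
of length at least five. Theorem~\ref{main} implies that
\begin{itemize}
\item every connected Meyniel graph on $n\ge2$ vertices, and in
particular every connected Gallai graph on $n\ge 2$ vertices, has a
universal line or at least $n$ lines.
\end{itemize}
To see this, we verify (iii) by the argument used in \cite{ABMZ} for the
smaller class. Let $x,y$ be adjacent and equidistant from $z$. Choose
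$w\in I(z,x)\cap I(z,y)$ as far from $z$ as possible, and take geodesics
$wx_1\ldots x_k$ and $wy_1\ldots y_k$ with $x_k=x$ and $y_k=y$. If
$k=1$, then $w$ is the vertex required by (iii). Suppose that $k\ge2$.
By the choice of $w$, the two geodesics share only $w$, and $x_i$ can be
adjacent to $y_j$ only if $i=j$. Let $j$ be the least index greater than
$1$ such that $x_j$ is adjacent to $y_j$. The cycle
$wx_1\ldots x_jy_j\ldots y_1w$ has length $2j+1\ge5$ and at most one
chord, a contradiction.

\medskip

The triangle condition is one of the two axioms that define {\em weakly
modular graphs}, a class that includes bridged graphs, Helly graphs, and
dual polar graphs \cite{BC,CCHO}. It also holds in the larger class of
{\em meshed graphs\/} \cite{BC}, which contains the basis graphs of
matroids and of even $\Delta$-matroids \cite{Che}. Hence
\begin{itemize}
\item every meshed graph on $n\ge2$ vertices, and in particular every
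weakly modular graph on $n\ge 2$ vertices, has a universal line or at
least $n$ lines.
\end{itemize}

Finally, bipartite graphs satisfy (iii) vacuously, and splitting a
vertex into adjacent twins preserves (iii). Indeed, if $x,y,z$ include
at most one of the twins, then they lie in an isometric copy of the
original graph. If $z$ is the twin of $x$ or of $y$, then we can take
$w=z$. If $x$ and $y$ are the twins, then any neighbour of $x$ closer to
$z$ will do. So Theorem~\ref{main} also yields the statement requested
in \cite[Problem~8]{C18}:
\begin{itemize}
\item every graph on $n\ge2$ vertices that arises from a connected
bipartite graph by repeatedly splitting vertices into adjacent twins has
a universal line or at least $n$ lines.
\end{itemize}

\end{document}
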